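\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator\Max{Max}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\Sing{Sing}
\DeclareMathOperator\EE{EE}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\A{\mathbb A}
\newcommand\Gm{\mathbb G_m}
\newcommand\Sq{\mathrm{Sq}}
\let\mf\mathfrak
\let\mc\mathcal

\begin{document}

\begin{frontmatter}
\title{The commutativity range of nonstable $K_1$ of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each simply connected Chevalley group $G$ of rank at least $2$ we find the largest $d$ such that $G(R)/E(R)$ is abelian for all Noetherian algebras $R$ over a field of Bass--Serre dimension at most $d$. The Mason--Stothers commutator formula for two congruence subgroups holds in the same range. For $G_2,F_4,E_6,E_7,E_8$ the values are $1,2,3,4,6$. Consequently, Stepanov's conjecture on dimension functions is false in types $E_6$ and $E_7$, and holds for algebras over a field in all other types.
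\end{abstract}
\end{frontmatter}

\section*{Introduction}

Let $G$ be a simply connected Chevalley group with an irreducible root system $\Phi$ of rank $l\ge2$, and let $K_1^G(R)=G(R)/E(R)$. This article deals with three questions about a commutative ring $R$ of Bass--Serre dimension $\delta(R)$:
\begin{itemize}
\item when $K_1^G(R)$ is abelian;
\item when commutators of congruence subgroups are elementary;
\item how large the nilpotency class of $K_1^G(R)$ can be.
\end{itemize}

The second question refers to the formula
\begin{equation}\label{MS}
[G(R,\mf a),G(R,\mf b)]\le\EE(R,\mf a,\mf b):=E(R,\mf a\mf b)[E(R,\mf a),E(R,\mf b)],
\end{equation}
which for $\mf a=\mf b=R$ says that $K_1^G(R)$ is abelian. For $\SL_n$ and $\delta(R)\le n-2$ it goes back to A.\,Mason and W.\,Stothers~\cite{MS}. Nonabelian groups $K_1^G(R)$ were found by W.~van der Kallen~\cite{vdK} and A.\,Bak~\cite{Bak}. In finite dimension these groups are nilpotent by the work of Bak, R.\,Hazrat and N.\,Vavilov~\cite{Bak,HV,BHV}; see E.\,Voronetsky~\cite{Vo} for isotropic groups.

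A.\,Stepanov~\cite{St} proved~\eqref{MS} for all $\Phi$ when $\delta(R)\le1$. He showed that any wider range for~\eqref{MS} lowers the bound on the nilpotency class. He also conjectured, after Corollary~12.3 of~\cite{St}, that $\delta(R)-l+3$ is a dimension function for $G$. This amounts to~\eqref{MS} for $\delta(R)\le l-2$. Classical groups can be compared with their abelian stable $K_1$. Exceptional groups have no such stabilization.

\smallskip
We show that the correct bound is the following number $c(\Phi)$.
$$
\begin{array}{c|ccccccccc}
\Phi&A_l&B_3&B_l,D_l\ (l\ge4)&C_l&G_2&F_4&E_6&E_7&E_8\\ \hline
c(\Phi)&l-1&2&l-2&2l-1&1&2&3&4&6
\end{array}
$$
Formula~\eqref{MS} holds for every Noetherian algebra $R$ over a field with $\delta(R)\le c(\Phi)$ (Theorem~\ref{main}). For every $\Phi$ there is an affine algebra $R$ of dimension $c(\Phi)+1$ with nonabelian $K_1^G(R)$ (Theorem~\ref{sharp}). In types $E_6$ and $E_7$ this dimension equals $l-2$, so the conjecture fails. In all other types $c(\Phi)\ge l-2$. For algebras over a field we also obtain the bound $\max(1,\delta(R)-c(\Phi)+1)$ on the nilpotency class.

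The positive results extend to rings in which a certain integer depending on $\Phi$ is invertible. We do not prove them for the remaining rings of mixed characteristic. We also leave open the question, recalled in~\cite{St}, whether $E_n(F[x])$ has finite width for a number field $F$.

\smallskip
The proof of~\eqref{MS} has three steps:
\begin{itemize}
\item move a pair of elements into the union $Z$ of the Bruhat cells of $G\times G$ of codimension at most $c(\Phi)$;
\item contract the commutator map on $Z$ by means of two chains of subgroups that commute in complementary degrees;
\item recover the levels $\mf a$ and $\mf b$ in a universal ring.
\end{itemize}
The last step follows Stepanov's use of generic elements and splitting. The second rests on the $\A^1$-homotopy theory of algebraic groups developed in~\cite{Mo,MoS,AHW,Sta}. Commuting blocks are a familiar tool in the topology of classical groups, cf.~\cite{Bott,JT}. For $E_8$ their role is played by $A_1\subset A_2\subset D_4\subset E_6\subset E_7$, a part of the exceptional series~\cite{DG}, which is reversed by passing to centralizers.

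As in~\cite{vdK,Bak}, the counterexamples come from topology. Real points would give rings of the same dimension as the topological obstruction. We use complex points together with Suslin homology over a large field, which roughly halves the dimension.

\section{Notation}

\subsection*{Rings}
Rings are commutative and unital. Let $R$ be Noetherian. For $X\subseteq\Max R$ let $\delta(X)$ be the least $n$ such that $X$ is a finite union of subspaces of combinatorial dimension at most $n$, with $\delta(\varnothing)=-\infty$. The subspaces can be taken irreducible, and $\delta(X\cup Y)=\max(\delta(X),\delta(Y))$. The Bass--Serre dimension is $\delta(R)=\delta(\Max R)$. It does not exceed the Krull dimension.

We write $\Delta^n$ for the affine space $\{t_0+\dots+t_n=1\}$. The quadrics $Q_{2r-1}$ and $Q_{2r}$ are given by $\sum_{i=1}^r x_iy_i=1$ and $\sum_{i=1}^r x_iy_i=z(1-z)$.

\subsection*{Groups}
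Fix a split maximal torus of $G$, opposite Borel subgroups $B,B^-$ and root elements $x_\alpha(t)$. The length of an element $w$ of the Weyl group $W$ is $|w|$. Simple roots are numbered as in Bourbaki. A subsystem and the corresponding subgroup are denoted by the same symbol. All subsystem subgroups used below are simply connected.

The group $G(R,\mf a)$ is the kernel of $G(R)\to G(R/\mf a)$, and $E(R,\mf a)$ is the normal closure in $E(R)$ of the elements $x_\alpha(t)$, $t\in\mf a$. We need Proposition~5.1 and Lemmas~10.3 and~3.2 of~\cite{St}.

\begin{lem}\label{known}
\begin{enumerate}
\item The groups $E(R,\mf a)$, and hence $\EE(R,\mf a,\mf b)$, are normal in $G(R)$. Moreover, $[E(R,\mf a),G(R,\mf b)]\le\EE(R,\mf a,\mf b)$.
\item Let $R=R'\oplus\mf a$ for a subring $R'$ and an ideal $\mf a$. Then $E(R)\cap G(R,\mf a)=E(R,\mf a)$. If an ideal $\mf b$ is generated by elements of $R'$, then $E(R,\mf b)\cap G(R,\mf a)=\EE(R,\mf a,\mf b)$.
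\end{enumerate}
\end{lem}

\section{General position}

Let $P\supseteq B$ be a parabolic subgroup and $W^P$ the set of shortest representatives of $W/W_P$. The cells $B^-wP$, $w\in W^P$, stratify $G$. Such a cell has codimension $|w|$, and closures are given by the Bruhat order. For $g\in G(R)$ and a prime $\mf p$, the \emph{type} $w(g,\mf p)\in W^P$ is the index of the cell that contains $g$ over the residue field of $\mf p$.

\begin{lem}\label{position}
Let $R$ be Noetherian with $\delta(R)\le d$. For $i=1,\dots,r$ let $\mf a_i$ be an ideal, and let $g_i\in G(R)$ lie in $P$ modulo $\mf a_i$. Then there exist $e_i\in E(R,\mf a_i)$ such that
$$
\sum_i|w(e_ig_i,\mf p)|\le d\qquad\text{for all }\mf p\in\Spec R.
$$
\end{lem}

\begin{proof}
Regard $g=(g_i)$ as a point of $G^r$, with types in $(W^P)^r$. Let $X_w\subseteq\Max R$ be the set where $g$ has type $w$, and put
$$
f(w)=\delta(X_w)+|w|,\qquad M=\max f.
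$$
If $M\le d$, the required inequality holds at all maximal ideals. It is an open condition, so it holds at all primes.

Suppose that $M>d$, and take a shortest $w_1$ with $f(w_1)=M$. Since $f(1)\le d$, there is a simple reflection $s=s_\alpha$ with $|sw_1|<|w_1|$. Let $\mf a$ be the ideal attached to the factor containing $\alpha$. We shall replace $g$ by $g'=x_\alpha(t)g$ with $t\in\mf a$. This preserves the hypotheses.

The action of $s$ on cosets divides the types into fixed points and pairs $\{v,sv\}$ with $|sv|=|v|+1$. Let $P^-_\alpha$ be generated by $B^-$ and the root subgroup of $\alpha$. The cell of a fixed point, and the union of the two cells of a pair, are stable under $P_\alpha^-$. If $h$ is a point of such a union over a field, then the elements $p\in P_\alpha^-$ for which $ph$ has type $sv$ form a single point of $B^-\backslash P_\alpha^-\cong\mathbb P^1$. Thus $x_\alpha(t)h$ has type $sv$ for at most one value of $t$.

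For each pair, write $Y=X_v\cup X_{sv}$ as a finite union of irreducible subspaces $C$ of dimension at most $\delta(Y)$. Let $\mf p_C$ be the generic point of the closure of $C$ in $\Spec R$. The union of the two cells is locally closed, so $g$ has type $v$ or $sv$ at $\mf p_C$. We choose $t$ so that $g'$ has type $v$ at $\mf p_C$, for all pairs and all $C$ at once.

This is automatic if $\mf a\subseteq\mf p_C$, because then the type is trivial in the factor containing $\alpha$. Number the other primes so that $\mf p_i\not\subseteq\mf p_j$ for $i<j$. Each of them forbids at most one residue of $t$. If $t$ is suitable for $\mf p_1,\dots,\mf p_{j-1}$ but not for $\mf p_j$, add to it an element of $\mf a\mf p_1\cdots\mf p_{j-1}\setminus\mf p_j$. Induction gives the required $t$.

The new set $X'_{sv}$ meets each $C$ in a proper closed subset, so $\delta(X'_{sv})\le\delta(Y)-1$. Hence the new function satisfies
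$$
f'(v),\ f'(sv)\le\delta(Y)+|v|=\max\bigl(f(v),f(sv)-1\bigr),
$$
and it is unchanged at fixed points. Therefore $f'\le M$, and the value $M$ is not taken in length less than $|w_1|$. In length $|w_1|$ it is taken at fewer types than before. After finitely many such steps $M$ decreases, and eventually $M\le d$.
\end{proof}

\section{Connectivity of subsystem subgroups}

In this section and the next, groups are considered over a prime field $k$. For a $k$-scheme $X$ let $\Sing X$ be the simplicial presheaf $U\mapsto X(U\times\Delta^\bullet)$ on smooth $k$-schemes. Sheaves and stalks refer to the Nisnevich topology. We use the following facts about split simply connected groups $H\le G$.

\begin{enumerate}
\item[(H1)] On smooth affine schemes, $\Sing H$ is weakly equivalent to the $\A^1$-localization of $H$. The same holds for $G/H$ if $G\to G/H$ is Nisnevich locally trivial. In that case $G(K[\Delta^n])\to(G/H)(K[\Delta^n])$ is onto for each field $K\supseteq k$. See \cite[Theorems~2.4--2.6]{AHW}.
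\item[(H2)] The sheaf $\pi_0(\Sing H)$ is trivial, and $\pi_i(\Sing H)$ is strictly $\A^1$-invariant for $i\ge1$. A morphism of strictly $\A^1$-invariant sheaves is surjective, or bijective, if it is so on all finitely generated fields over $k$. The space $S^n\wedge\Gm^{\wedge m}$ is $\A^1$-$(n-1)$-connected. See \cite{Mo,MoS}.
\end{enumerate}

\begin{defn}
An inclusion $H\le G$ is \emph{$p$-connected} if the Kan complex $G(K[\Delta^\bullet])/H(K[\Delta^\bullet])$ is $p$-connected for every finitely generated field $K$ over~$k$.
\end{defn}

By (H2), it is equivalent to require that all stalks of the pair $(\Sing G,\Sing H)$ be $p$-connected. The property is preserved by composition of inclusions and by conjugation by $G(k)$. Every inclusion is $0$-connected, since $G(K)=E(K)$.

The next lemma is a relative form of the surjective stability arguments of M.\,Stein, E.\,Plotkin and P.\,Gvozdevsky~\cite{Stein,Pl,Gv}.

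\begin{lem}\label{leg}
Let simple roots $\beta_1,\dots,\beta_{p+1}$ form, in this order, a diagram of type $A_{p+1}$, where $p\ge1$. Suppose that $\beta_1,\dots,\beta_{p-1}$ have no neighbours outside this diagram. Let $H$ be the subgroup obtained by deleting $\beta_1$ from the Dynkin diagram. Then $H\le G$ is $p$-connected.
\end{lem}

\begin{proof}
Let $\lambda$ be the fundamental weight of $\beta_1$ and $P$ the corresponding maximal parabolic subgroup. The kernel of $\lambda\colon P\to\Gm$ is $U_P\rtimes H$. Put $\lambda_j=\lambda-\beta_1-\dots-\beta_j$. For $j<p$, the only simple coroot that is positive on $\lambda_j$ is $\beta_{j+1}^\vee$. Thus the weights $w\lambda$ with $w\in W^P$ and $|w|\le p$ are exactly $\lambda_0,\dots,\lambda_p$.

Let $v$ be a highest vector of the Weyl module of weight $\lambda$, and let $z_j(g)$ be the coordinate of $gv$ at $\lambda_j$. The subgroup $A_{p+1}=\SL_{p+2}$ acts on the column $(z_0,\dots,z_{p+1})$ by its natural representation. On the cell $B^-wP$ the coordinate at $w\lambda$ does not vanish. The locus $z_0\ne0$ is the open cell $U_P^-\times P$.

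Let $1\le i\le p$, $R=K[\Delta^i]$ and $\mf a=(t_0\cdots t_i)$. An element of the $i$th homotopy group of the quotient is represented by some $g\in G(R)$ that lies in $H$ modulo $\mf a$. We claim that
$$
g\in E(R,\mf a)H(R).
$$
By Lemma~\ref{position} we may assume that $(z_0,\dots,z_p)$ is unimodular. Both $1-z_0$ and $z_{p+1}$ belong to $\mf a$. So, applying transvections with parameters in $\mf a$, we may assume that $z_{p+1}=1-z_0$.

Let $\tau\in U_P(k)$ be the transvection that adds $z_{p+1}$ to $z_0$. Then $z_0(\tau g)=1$, whence $\tau g\in u\,U_P(R)H(R)$ for some $u\in U_P^-(R)$. It follows that
$$
g=(\tau^{-1}u\tau)\,u'h,\qquad u'\in U_P(R),\quad h\in H(R).
$$
Modulo $\mf a$ we have $\tau g\in P$ and $g\in H$, so $u$ and $u'$ are trivial modulo $\mf a$. This proves the claim.

An element of $E(R,\mf a)$ is a product of conjugates of elements $x_\alpha(a)$, $a\in\mf a$. Multiplying the parameters $a$ by a new variable contracts it relative to the boundary of $\Delta^i$. Hence the class of $g$ is trivial.
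\end{proof}

\begin{cor}\label{conn}
The subgroup $\SL_2$ of a long root is $1$-connected in $G$. The following inclusions are $p$-connected.
$$
\begin{array}{lc|lc}
\text{inclusion}&p&\text{inclusion}&p\\ \hline
A_m\le A_{m+1}&m&D_5\le E_6&3\\
C_m\le C_{m+1}&2m&E_6\le E_7&4\\
D_m\le D_{m+1},\ D_m\le B_m\ (m\ge3)&m-1&E_7\le E_8&5
\end{array}
$$
\end{cor}

\begin{proof}
The first assertion is part of the computation of $\pi_1^{\A^1}(G)$ by F.\,Morel and A.\,Sawant~\cite{MoS}. The inclusions of simply laced groups are covered by Lemma~\ref{leg}.

We have $C_{m+1}/C_m\cong Q_{4m+3}\simeq S^{2m+1}\wedge\Gm^{\wedge(2m+2)}$, and the torsor is Zariski locally trivial \cite[Theorem~2.13]{AHW}. Likewise $\SO_{2m+1}/\SO_{2m}\cong Q_{2m}\simeq S^m\wedge\Gm^{\wedge m}$ in every characteristic, with a Zariski locally trivial torsor~\cite{As,ADF}. Over a local ring, an element of $\SO_{2m+1}$ is a product of an elementary element and a point of the split torus of $\SO_{2m}$. So local sections can be chosen to lift to $\Spin_{2m+1}$. Now apply (H1) and (H2).
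\end{proof}

\section{Commuting chains}

\begin{prop}\label{chains}
Put $d=c(\Phi)$. There are chains of subsystem subgroups
$$
1=H_0\le H_1\le\dots\le H_d=G,\qquad 1=H'_0\le H'_1\le\dots\le H'_d=G
$$
such that, for every $p$, the groups $H_p$ and $H_p'$ are $p$-connected in $G$, and $H_p$ commutes with $H'_{d-p}$.
\end{prop}

\begin{proof}
Only the terms with $0<p<d$ have to be specified, so there is nothing to do for $G_2$. In each case connectivity follows from Corollary~\ref{conn}. The subgroups commute because their roots are strongly orthogonal.

In the classical types, $H_p$ will involve the first coordinates of the standard realization of $\Phi$. We obtain $H_p'$ by reversing the order of the coordinates.

For $A_l$ take $H_p=A_p$. Then $H_p$ and $H'_{d-p}$ involve $(p+1)+(d-p+1)=l+1$ coordinates in total. For $C_l$ take $H_p=C_{\lceil p/2\rceil}$ and note that $\lceil p/2\rceil+\lceil(d-p)/2\rceil=l$. For $B_l$ and $D_l$ with $l\ge4$, let $H_1$ correspond to $\varepsilon_1-\varepsilon_2$ and let $H_p=D_{p+1}$ for $p\ge2$. Here $(p+1)+(d-p+1)=l$.

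For $B_3$ and $F_4$ let $H_1$ and $H_1'$ correspond to two orthogonal long roots.

For $E_6$ use the chains of $D_5\le E_6$. For $E_7$ use the chains of the subsystem $D_6$ spanned by $\alpha_2,\dots,\alpha_7$. The terms $H_1,H_2,H_3$ then lie in the subsystem $D_5$ spanned by $\alpha_2,\dots,\alpha_6$, which is $3$-connected in $E_6$ and hence in $E_7$. The second chain is conjugate to the first.

For $E_8$ let $H_1,\dots,H_5$ be nested subdiagrams of types
$$
A_1\subset A_2\subset D_4\subset E_6\subset E_7.
$$
Their connectivity is seen by inserting $A_3=D_3$ and $D_5$. Let $H'_{6-p}$ correspond to the roots orthogonal to those of $H_p$. The five orthogonal complements have types $E_7,E_6,D_4,A_2,A_1$, and a subsystem of $E_8$ of any of these types is unique up to the Weyl group~\cite{Dy}. Thus $H'_p$ is conjugate to $H_p$.
\end{proof}

\section{Key lemma}

Keep $d=c(\Phi)$. Let $Z\subseteq G\times G$ be the open subscheme over $\Z$ formed by the cells $B^-vB\times B^-wB$ with $|v|+|w|\le d$.

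\begin{lem}\label{CW}
Let $*=X_0\subseteq\dots\subseteq X_d=X$ and $*=Y_0\subseteq\dots\subseteq Y_d=Y$ be connected simplicial sets such that the pairs $(X,X_p)$ and $(Y,Y_p)$ are $p$-connected. Then $(X\times Y)/\bigcup_p(X_p\times Y_{d-p})$ is $d$-connected.
\end{lem}

\begin{proof}
By the exact sequence of a triple, $(X_{p+1},X_p)$ is $p$-connected. So the first chain has a CW approximation in which $X_{p+1}$ arises from $X_p$ by attaching cells of dimension greater than $p$. The same holds for the second chain.

The set $X_p\times Y_{d-p}$ meets the union of the preceding terms in $X_{p-1}\times Y_{d-p}$. The union is therefore an iterated homotopy pushout, and we may pass to the approximations. Now $X_p$ and $Y_p$ contain the $p$-skeleta. Hence the union contains the $d$-skeleton of $X\times Y$.
\end{proof}

\begin{keylem}\label{key}
Let $S$ be a smooth algebra over a prime field $k$, and let $(a,b)\in Z(S)$. Then $[a,b]\in E(S)$.
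\end{keylem}

\begin{proof}
Work over $k$ and put $\mc G=\Sing G$. By Proposition~\ref{chains} the commutator map $\mc G\times\mc G\to\mc G$ factors through
$$
\mc Q=(\mc G\times\mc G)\Big/\bigcup_p\bigl(\Sing H_p\times\Sing H'_{d-p}\bigr).
$$
The stalks of $\mc Q$ are $d$-connected by Lemma~\ref{CW}. In the Nisnevich local homotopy category the commutator map therefore factors through the $d$-connected cover $\mc G\langle d\rangle$ of $\mc G$.

Let $\mathbf M$ be a strictly $\A^1$-invariant sheaf. We use the cellular structure of~\cite{MoS}. A cell $C$ of codimension $j$ is a product of a split torus and an affine space. It has trivial normal bundle and no higher cohomology with strictly $\A^1$-invariant coefficients. By purity, its contribution to $H^i(Z,\mathbf M)$ is $H^{i-j}(C,\mathbf M_{-j})$, where $\mathbf M_{-j}$ is the $j$th contraction. This group vanishes for $i\ne j$. Consequently
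$$
H^i(Z,\mathbf M)=0\qquad\text{for }i>d.
$$

The Postnikov tower of $\mc G\langle d\rangle$ has layers $K(\pi_i\mc G,i)$ with $i>d$. It converges on $Z$, which has finite dimension. By (H2) and the vanishing just proved, every map $Z\to\mc G\langle d\rangle$ is null. Thus the commutator map $Z\to G$ is null in the $\A^1$-homotopy category.

By (H1), $[a,b]$ lies in the identity component of the simplicial group $G(S[\Delta^\bullet])$. So there is $h\in G(S[t])$ with $h(0)=1$ and $h(1)=[a,b]$. A.\,Stavrova~\cite{Sta} proved that $K_1^G(S)\to K_1^G(S[t])$ is bijective for regular algebras over a perfect field, if $G$ has rank at least $2$. Hence $h\in E(S[t])$.
\end{proof}

\section{Commutator formulas}

\begin{thm}\label{main}
There is an integer $N=N(\Phi)\ge1$ with the following property. Let $R$ be a Noetherian algebra over a field or over $\Z[1/N]$, and suppose that $\delta(R)\le c(\Phi)$. Then
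$$
[G(R,\mf a),G(R,\mf b)]\le\EE(R,\mf a,\mf b)
$$
for all ideals $\mf a,\mf b$ of $R$. In particular, $K_1^G(R)$ is abelian.
\end{thm}

\begin{proof}
Let $f_1,\dots,f_n\in\Z[G\times G]$ define the complement of $Z$. Following Jouanolou, put
$$
S=\Z[G\times G][y_1,\dots,y_n]\Big/\Bigl(\sum f_iy_i-1\Bigr).
$$
Then $\Spec S$ is an affine space bundle over $Z$. Let $(g_1,g_2)\in Z(S)$ be the tautological pair, and let $I_j$ be the ideal of $S$ defined by $g_j=1$.

We first show that $S\to S/I_1$ has a section that fixes $g_2$. Put $f_i'=f_i(1,g_2)$, so that $S/I_1=\Z[G][y]/(\sum f_i'y_i-1)$. If $(a,b)$ lies in $Z$, then so does $(1,b)$. Hence $\sum f_i'z_i=1$ for some $z_i\in S$. The element $\epsilon=1-\sum f'_iy_i$ belongs to $I_1$, and $y_i\mapsto y_i+\epsilon z_i$ defines the section. Its image contains generators of $I_2$. The same holds with the indices interchanged.

By Key Lemma~\ref{key}, $[g_1,g_2]$ is elementary over $S\otimes k$ for every prime field $k$. Taking $k=\mathbb Q$, we find $N$ such that it is elementary over $S[1/N]$. Let $k$ be a prime field or $\Z[1/N]$ over which $R$ is an algebra, and replace $S$ by $S\otimes k$. The commutator is trivial modulo $I_1$ and modulo $I_2$. Two applications of Lemma~\ref{known}(2) give
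$$
[g_1,g_2]\in E(S,I_2)\cap G(S,I_1)=\EE(S,I_1,I_2).
$$

Now let $a\in G(R,\mf a)$ and $b\in G(R,\mf b)$. Lemma~\ref{position} with $P=B$ gives $e\in E(R,\mf a)$ and $e'\in E(R,\mf b)$ with $(ea,e'b)\in Z(R)$. The elements $f_i(ea,e'b)$ generate the unit ideal. So there is a homomorphism $S\to R$ taking $(g_1,g_2)$ to $(ea,e'b)$. It maps $I_1$ into $\mf a$ and $I_2$ into $\mf b$.

Thus $ea$ and $e'b$ commute modulo $\EE(R,\mf a,\mf b)$. By Lemma~\ref{known}(1), modulo this normal subgroup $e$ centralizes $G(R,\mf b)$ and $e'$ centralizes $G(R,\mf a)$. Therefore $a$ and $b$ commute modulo it as well.
\end{proof}

\begin{cor}\label{nilp}
Let $R$ be a Noetherian algebra over a field or over $\Z[1/N]$. If $m\ge1$ and $\delta(R)\le c(\Phi)+m-1$, then
$$
[G(R,\mf a_0),\dots,G(R,\mf a_m)]\le\EE(R,\mf a_0\cdots\mf a_{m-1},\mf a_m)
$$
for all ideals $\mf a_0,\dots,\mf a_m$, the commutator being left normed. In particular, $K_1^G(R)$ is nilpotent of class at most $m$.
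\end{cor}

\begin{proof}
Put $\delta'(R)=\delta(R)-c(\Phi)+1$ on the stated class of rings, and $\delta'=\infty$ elsewhere. Then $\delta'$ is a dimension function in the sense of \cite[Definition~12.1]{St}. Indeed, the first axiom is Theorem~\ref{main}. The other two are inherited from the Bass--Serre dimension \cite[Corollary~12.3]{St}, since the class is closed under quotients. By \cite[Theorem~12.7]{St}, the displayed formula holds whenever a dimension function is at most $m$ on $R$.
\end{proof}

\section{Small rings carrying a homology class}

From now on varieties are complex. Let $q$ be a prime. Singular homology and cohomology have coefficients in $\Lambda=\Z/q$ and refer to the spaces of complex points.

We use Voevodsky's category of effective motives over $\CC$ with coefficients in $\Lambda$, see~\cite{MVW}. The motive $M(Y)$ is the Suslin complex $C_*\Lambda_{\mathrm{tr}}(Y)$. \'Etale realization takes values in complexes of $\Lambda$-modules, and we write $H_n(M)$ for the homology of the realization of $M$. By~\cite{SV}, $H_n(M(Y))=H_n(Y)$ for every variety $Y$, smooth or not.

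\begin{lem}\label{carry}
Let $\xi\in H_n(G)$ and $T=\Gm^w$, where $w=\lceil n/2\rceil$. There is a closed subset $Y\subseteq T\times G$ whose generic fibre over $T$ has dimension at most $\lfloor n/2\rfloor$, and such that $\xi$ lies in the image of $H_n(Y_V)\to H_n(G)$ for every dense open $V\subseteq T$. Here $Y_V$ is the preimage of $V$ in $Y$.
\end{lem}

\begin{proof}
Consider the realization map
$$
\rho_i\colon\Hom(\Lambda(w)[i],M)\to H_i(M).
$$
First let $M=\Lambda(a)[b]$ with $b\le2a$. If $a\ge w$, then $\rho_i$ is bijective, because motivic and \'etale cohomology of $\CC$ with finite coefficients agree in nonnegative weights~\cite{Su}. If $a<w$, the source is zero, and the target is nonzero only for $i=b\le2w-2$. In both cases $\rho_i$ is bijective for $i\ge2w-1$ and injective for $i=2w-2$.

By the five lemma, this property passes to extensions. The Gysin triangles of the Bruhat decomposition exhibit $M(G)$ as an iterated extension of such motives $\Lambda(a)[b]$. Hence $\xi$ is the realization of a morphism $\Lambda(w)[n]\to M(G)$.

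Put $p=n-w$ and compose with the projection $M(T)\to\Lambda(w)[w]$. We get a morphism $M(T)[p]\to M(G)$ that sends a generator of $H_w(T)$ to $\xi$. It is a class in $\mathbb H^{-p}_{\mathrm{Zar}}(T,C_*\Lambda_{\mathrm{tr}}(G))$. Over some dense open $V_0\subseteq T$ it is therefore represented by a cycle $z$ of the Suslin complex, that is, by a finite correspondence from $V_0\times\Delta^p$ to $G$ with zero boundary modulo $q$.

Let $Y$ be the closure of the projection of the support of $z$ to $T\times G$. Then $\dim Y\le w+p$, so its generic fibre has dimension at most $p$.

We may assume that $V\subseteq V_0$. Retaining the coordinate in $V$, we regard $z$ as a cycle in $C_p\Lambda_{\mathrm{tr}}(V\times G)(V)$. It lies in the subcomplex defined by $Y_V$. Thus $M(V)[p]\to M(G)$ factors through $M(Y_V)$.

Finally, $H_w(V)\to H_w(T)$ is onto. Indeed, take a nonzero Laurent polynomial vanishing on $T\setminus V$. On a suitable compact torus $\{|t_i|=r_i\}$ one of its monomials dominates the sum of the others, so this torus lies in $V$.
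\end{proof}

We identify $Q_{2r-1}(\CC)$ up to homotopy with $\CC^r\setminus0\simeq S^{2r-1}$.

\begin{prop}\label{criterion}
Let $a\colon Q_{2r-1}\to G$ be a morphism, $r\ge2$, and let $0\ne x\in H^n(G)$, $n>0$. Suppose that $K_1^G(R)$ is abelian for all affine algebras $R$ of dimension at most $r-1+\lfloor n/2\rfloor$ over rational function fields over $\CC$. Then there exist a finite connected complex $L$ and a map $b\colon L\to G(\CC)$ such that $b^*x\ne0$ and the commutator map
$$
[a,b]\colon S^{2r-1}\wedge L\to G(\CC)
$$
is null-homotopic. Consequently there is a principal $G(\CC)$-bundle on $S^{2r}\times\Sigma L$ whose restrictions to the two factors have clutching maps $a$ and $b$.
\end{prop}

\begin{proof}
Choose $\xi\in H_n(G)$ with $\langle x,\xi\rangle\ne0$, and take $T$ and $Y$ from Lemma~\ref{carry}. Let $T'=\Gm^r$ have coordinates $u_i$, and let $D\subseteq\A^r$ be the hypersurface $\prod s_i(1-s_i)=0$. The row
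$$
(1-s_1+s_1u_1,\ \dots,\ 1-s_r+s_ru_r)
$$
is unimodular on $D\times T'$, so it lifts to a morphism $D\times T'\to Q_{2r-1}$. Composing with $a$ gives $a'\in G(D\times T')$. The projection gives $b'\in G(Y)$.

Let $R$ be the coordinate ring of the generic fibre of $D\times T'\times Y\to T'\times T$. Its dimension is at most $r-1+\lfloor n/2\rfloor$, so $[a',b']\in E(R)$. This commutator is then elementary over the locus $F(u,t)\ne0$, for some nonzero Laurent polynomial $F$. On the complex points of that locus it is null-homotopic.

Let $F_0(t)$ be the coefficient in $F$ of the lexicographically largest monomial in $u$, and put $V=\{F_0\ne0\}$. Choose a finite complex $L\to Y_V(\CC)$ that carries a class mapping to $\xi$, and let $b$ be induced by $b'$. Then $b^*x\ne0$. Passing to a component, we may assume that $L$ is connected.

Since $L$ is compact, there is a compact torus $T'_c=\{|u_i|=r_i\}$ such that the leading term of $F$ dominates on $T'_c\times L$. Put $X=\partial[0,1]^r\times T'_c$. The commutator of $a'$ and $b$ is then null-homotopic on $X\times L$.

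The map $X\to\CC^r\setminus0$ has degree $\pm1$, because the row above has exactly one zero on $[0,1]^r\times T_c'$, and this zero is transversal. Since $X$ is a product of spheres, $\Sigma X\to S^{2r}$ has a homotopy section. Hence so does
$$
\Sigma(X\times L)\to\Sigma(X\wedge L)\to\Sigma(S^{2r-1}\wedge L).
$$
As $G(\CC)$ is a connected loop space, we may take all maps to be pointed, and $[S^{2r-1}\wedge L,G(\CC)]\to[X\times L,G(\CC)]$ is injective. This proves the first assertion.

The commutator is adjoint, up to sign, to the Whitehead product that obstructs the extension of $S^{2r}\vee\Sigma L\to BG$ to the product. This gives the bundle.
\end{proof}

\section[Nonabelian K1]{Nonabelian $K_1$}

It remains to contradict the conclusion of Proposition~\ref{criterion}. We use characteristic classes and Steenrod operations, in the manner of~\cite{Bott,JT}.

\begin{thm}\label{sharp}
For every $\Phi$ there is an affine algebra $R$ of dimension $c(\Phi)+1$ over a rational function field over $\CC$ such that $K_1^G(R)$ is not abelian.
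\end{thm}

\begin{proof}
Suppose there is none. Smaller dimensions are covered by Theorem~\ref{main}, so Proposition~\ref{criterion} applies whenever $r-1+\lfloor n/2\rfloor=c(\Phi)+1$. This equality holds in each row of the following table.
$$
\begin{array}{l|c|c|c}
\Phi&r&q&n\\ \hline
G_2&2&3&3\\
B_3,B_4,D_4,F_4&2&2&5\\
E_6&2&2&6\\
E_7&2&3&8\\
E_8&2&5&12\\
A_l&2&q\mid l+1&2l-1\\
C_l&2&q\mid 2l+1&4l-1\\
B_l,D_l\ (l\ge5)&4&2&2l-7
\end{array}
$$
For $r=2$ let $a$ be the inclusion of a long root subgroup $\SL_2=Q_3$. It generates $\pi_3(G(\CC))$. In each case we name a nonzero class $x\in H^n(G)$ and deduce $b^*x=0$, which is a contradiction.

Let $\varphi\colon S^{2r}\times\Sigma L\to BG$ classify the bundle, and let $u$ generate $H^{2r}(S^{2r})$. Write $\sigma\colon H^{i+1}(BG)\to H^i(G)$ for the cohomology suspension. For $y\in H^*(BG)$, the restriction $\bar y$ of $\varphi^*y$ to $\Sigma L$ is the suspension of $b^*\sigma y$. Let $y_4$ generate $H^4(BG)$, and put $x_3=\sigma y_4$. For $r=2$ we may normalize so that
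\begin{equation}\label{pull}
\varphi^*y_4=u+\bar y_4,\qquad \varphi^*(\theta y_4)=\theta\bar y_4
\end{equation}
for every Steenrod operation $\theta$ of positive degree.

\smallskip\emph{Type $G_2$.}
Take $x=x_3$. Modulo $3$, the ring $H^*(BG_2)$ is polynomial on generators of degrees $4$ and $12$~\cite{Bo}. Restriction to $\SL_2$ shows that $\mc P^1y_4\ne0$, so $\mc P^1y_4=\pm y_4^2$. Pull this back by $\varphi$ and compare the coefficients of $u$ using~\eqref{pull}. We get $2\bar y_4=0$, that is, $b^*x_3=0$.

\smallskip\emph{Types $B_3,D_4,B_4,F_4$ and $E_6$.}
The inclusions
$$
G_2\le\Spin_7\le\Spin_8\le\Spin_9\le F_4\le E_6
$$
are isomorphisms on $\pi_3$. By~\cite{Bo}, modulo $2$ we have $H^*(BG_2)=\Lambda[w_4,w_6,w_7]$, and the classes $\Sq^2x_3$ and $\Sq^3x_3=x_3^2$ are nonzero on $G_2$. They are therefore nonzero on all these groups. On $BG_2$, Wu's formula gives
$$
\Sq^2w_4=w_6,\quad\Sq^3w_4=w_7,\quad\Sq^4w_6=w_4w_6,\quad\Sq^4w_7=w_4w_7.
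$$

In degrees at most $11$, the ring $H^*(BF_4)$ has one generator in each of the degrees $4,6,7$~\cite{Bo}, and $H^*(BE_6)$ has one in each of the degrees $4,6,7,10$~\cite{KM1}. Thus $H^{10}(BF_4)$ and $H^{11}(BE_6)$ are at most one-dimensional. Restricting to $BG_2$, we conclude that
$$
\Sq^4\Sq^jy_4=y_4\cdot\Sq^jy_4,
$$
where $j=3$ for $E_6$, and $j=2$ for $F_4$ and hence for its three spin subgroups. Take $x=\Sq^jx_3$. By~\eqref{pull}, the coefficient of $u$ in the pull-back is $0$ on the left and $\Sq^j\bar y_4$ on the right. Hence $b^*x=0$.

\smallskip\emph{Types $E_7$ and $E_8$.}
Here $n=2q+2$. There are classes $0\ne x\in H^n(G)$ and $z\in H^{n+3}(G)$ for which the multiplication $\mu$ of $G$ satisfies
$$
\mu^*z=z\otimes1+1\otimes z+x\otimes x_3.
$$
See \cite{KM2} for $E_7$, \cite{Ko} for $E_8$, or \cite{DZ} for both. The maps $ab$ and $ba$ from $S^3\times L$ to $G(\CC)$ are homotopic. Since $a^*x=a^*z=0$, they pull $z$ back to $1\otimes b^*z$ and $1\otimes b^*z+a^*x_3\otimes b^*x$, respectively. As $a^*x_3\ne0$, we get $b^*x=0$.

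\smallskip\emph{Types $A_l$ and $C_l$.}
Put $m=l+1$ and $m=2l+1$, respectively. Take $x=\sigma c_{m-1}$, where $c_i$ are the Chern classes of the natural representation. The associated vector bundle $\mc V$ on $S^4\times\Sigma L$ has rank at most $m$. Its reduced $K$-class is the sum of its restrictions to the two factors and a class $\gamma$ coming from $S^4\wedge\Sigma L$. Therefore
$$
0=c_{m+1}(\mc V)=\pm u\,\bar c_{m-1}+c_{m+1}(\gamma).
$$
By Bott periodicity, $\gamma$ is the product of a generator of $\widetilde K(S^4)$ and some $\gamma'\in\widetilde K(\Sigma L)$. Then $c_{m+1}(\gamma)=\pm m\,u\,s_{m-1}(\gamma')$, where $s_i$ is the $i$th Newton polynomial in the Chern classes. This identity follows from the Chern character in the universal case $S^4\wedge BU$, which has no torsion. Since $q\mid m$, we obtain $\bar c_{m-1}=0$.

\smallskip\emph{Types $B_l$ and $D_l$, $l\ge5$.}
Identify $Q_7$ with the octonions of norm one. Left multiplication defines $Q_7\to\SO_8$. As $Q_7(\CC)$ is simply connected, this lifts to a morphism $a\colon Q_7\to\Spin_8\le G$. The corresponding real bundle on $S^8$ has $w_8=u$. Take $x=\sigma w_{2l-6}$. It is nonzero because its degree is odd and lies between $3$ and $2l-1$~\cite{Bo}.

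The real vector bundle $\mc V$ on $S^8\times\Sigma L$ has rank at most $2l+1$. Decompose its class as above. Now $\gamma$ comes from a ninefold suspension, so all its Stiefel--Whitney classes vanish by a theorem of Atiyah and Hirzebruch~\cite{AH}. Hence $0=w_{2l+2}(\mc V)=u\,\bar w_{2l-6}$, and again $b^*x=0$.
\end{proof}

\begin{cor}
The function $\delta(R)-l+3$ is not a dimension function for $G$ of type $E_6$ or $E_7$. In all other types it satisfies the axioms of a dimension function on Noetherian algebras over a field.
\end{cor}

\begin{proof}
In types $E_6$ and $E_7$ the ring of Theorem~\ref{sharp} has $\delta(R)\le l-2$ and violates~\eqref{MS} with $\mf a=\mf b=R$. In the other types $l-2\le c(\Phi)$, so the first axiom follows from Theorem~\ref{main}. The remaining axioms are inherited from $\delta$ as in Corollary~\ref{nilp}. For $l=2$ the second axiom also concerns semilocal rings, where one takes the multiplicative set $\{1\}$.
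\end{proof}

\end{document}
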